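\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bD{\mathbb{D}}
\newcommand\E{\mathbb{E}}
\newcommand\frZ{\mathfrak{Z}}
\newcommand\frz{\mathfrak{z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\ri{\mathrm{i}}

\begin{document}

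\title[Filtering equations and innovations]{Filtering equations and the innovation conjecture for jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The filtering equations are obtained for partially observed jump diffusions with correlated noises and common jumps, without growth conditions, moment conditions or a reference probability. They hold for every $C^2_b$ test function for which their drift terms and Wiener integrands converge absolutely. For locally bounded coefficients this includes all $C^2$ functions of compact support. Under Lipschitz conditions and a tail condition on the coefficient of the common Wiener noise, the observation is shown to be an adapted functional of its initial value, its jumps and the innovation process, as conjectured by Germ and Gy\"ongy. The tail condition is sharp. In particular, the conjecture can fail for globally Lipschitz coefficients, a bounded observation drift and an initial value with moments of all orders.
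\end{abstract}

\maketitle

\section{Introduction}

Let $Z=(X_t,Y_t)_{t\in[0,T]}$ be an $\bR^{d+d'}$-valued solution of
\begin{equation}\label{system}
\begin{split}
dX_t&=b(t,Z_t)\,dt+\sigma(t,Z_t)\,dW_t+\rho(t,Z_t)\,dV_t\\
&\quad+\int_{\frZ_0}\eta(t,Z_{t-},\frz)\,\tilde N_0(d\frz,dt)
+\int_{\frZ_1}\xi(t,Z_{t-},\frz)\,\tilde N_1(d\frz,dt),\\
dY_t&=B(t,Z_t)\,dt+dV_t+\int_{\frZ_1}\frz\,\tilde N_1(d\frz,dt)
\end{split}
\end{equation}
on a complete filtered probability space $(\Omega,\cF,(\cF_t),P)$. Here $(W,V)$ is an $\cF_t$-Wiener process in $\bR^{d_1+d'}$, and $N_0$, $N_1$ are independent $\cF_t$-Poisson measures, with $\tilde N_i(d\frz,dt)=N_i(d\frz,dt)-\nu_i(d\frz)dt$. The measure $\nu_0$ is $\sigma$-finite on a separable measurable space $\frZ_0$, and $\nu_1$ is a Borel measure on $\frZ_1=\bR^{d'}\setminus\{0\}$ with $\int|\frz|^2\nu_1(d\frz)<\infty$. All coefficients are jointly measurable. Only $Y$ is observed, and the object of study is the conditional distribution $P_t$ of $X_t$ given $(Y_s)_{s\le t}$.

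Germ and Gy\"ongy \cite[Theorem 2.1]{GG} derived the Kushner--Shiryayev equation for $P_t$ and the Zakai equation for an unnormalised version of it. They assume linear growth of the coefficients, moments of $X_0$, and the martingale property of the Girsanov exponential which removes the drift from $Y$. The last assumption is characteristic of the reference probability method, and Cass, Clark and Crisan \cite{CCC} give criteria for it. Recently Xiong, Xu and Yang \cite{XXY} replaced it by a localisation along stopping times of the observation. They treat continuous models with independent noises, linearly growing random coefficients and a square integrable initial value, and they also prove uniqueness and stability. The innovation method \cite{FKK,LS} gives the normalised equation without a reference probability, but under integrability conditions on the observation drift and on the signal. For general models with jumps see \cite{GM}.

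The normalised equation is driven by $N_1$ and by the innovation process $\bar V$. Whether these noises and $Y_0$ determine the observation is the innovation problem, which goes back to Kailath. For continuous observations and signals independent of the observation noise, affirmative answers are due to Clark \cite{Cl} and to Allinger and Mitter \cite{AM}. For diffusion signals that depend on the observation they are due to Krylov \cite{Kr} and to Heunis and Lucic \cite{HL}, under further conditions on the coefficients. \"Ust\"unel \cite{Us} gave an equivalent condition in terms of entropy. In the negative direction, Tsirelson's equation \cite{Ts}, whose consequences for filtering are discussed by Bene\v s \cite{Be}, shows that the answer can be no for path dependent drifts. For the system \eqref{system} an affirmative answer is conjectured in \cite[Remark 2.2]{GG}, under a Lipschitz condition which is left unspecified there.

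This paper strengthens the theorem of \cite{GG} in both its hypotheses and its conclusion. Theorem \ref{thm eq} gives the two filtering equations for an arbitrary solution of \eqref{system}. None of the three assumptions above is needed, and $B(t,Z_t)$ need not be integrable, even conditionally. Theorem \ref{thm inn} proves the conjecture, so that the filter is a strong solution of its equation. It allows degenerate noise, unbounded $B$ and infinitely many common jumps, and it covers the Lipschitz conditions used in the sequel \cite{DGG} of \cite{GG}. Theorem \ref{thm ex} shows that Lipschitz continuity alone is not enough. Together the last two results give an exact threshold. For a nondecreasing $\Psi\geq0$, the bound
\begin{equation}\label{tail rho}
\sup_{t\le T}\E\,|\rho(t,Z_t)|^2e^{\Psi(|\rho(t,Z_t)|)}<\infty
\end{equation}
guarantees the conjecture for all Lipschitz systems satisfying the assumptions of \cite{GG} if and only if
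\begin{equation}\label{osgood}
\int_1^\infty\frac{\Psi(r)}{r^2}\,dr=\infty .
\end{equation}
We know of no earlier proof of the conjecture for \eqref{system}, and of no earlier counterexample among finite dimensional diffusions with Lipschitz coefficients.

The results are stated in Section \ref{sec results}. Section \ref{sec prelim} describes the observation filtration and proves a projection lemma. Sections \ref{sec eq}, \ref{sec inn} and \ref{sec ex} contain the proofs of the three theorems.

We end with notation. For a process $U$, $\cF^U_t$ is the completion of $\sigma(U_s:s\le t)$. The space $C^2_b$ consists of the $C^2$ functions on $\bR^d$ which are bounded together with their first and second derivatives, and $C^2_0$ of those with compact support. We write $\mu(\vp)=\int\vp\,d\mu$. Matrices carry the Hilbert--Schmidt norm, and $\|\eta(t,z)\|$, $\|\xi(t,z)\|$ are the norms in $L_2(\nu_0)$, $L_2(\nu_1)$. Repeated coordinate indices are summed, products of vectors are scalar products, and $\inf\emptyset=\infty$. For processes, ``a.e.'' refers to $P\otimes dt$. The letter $C$ denotes constants which may change from line to line.

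\section{Formulation of the main results}\label{sec results}

By a solution of \eqref{system} we mean an adapted cadlag process which satisfies the equation and for which
\[
\int_0^T\big(|b|+|\sigma|^2+|\rho|^2+|B|^2+\|\eta\|^2+\|\xi\|^2\big)(t,Z_t)\,dt<\infty\quad\text{(a.s.)}.
\]
This condition is automatic if the coefficients are \emph{locally bounded}, that is, if the function in brackets is bounded on bounded subsets of $[0,T]\times\bR^{d+d'}$. Put
\[
\tilde V_t=V_t+\int_0^tB(s,Z_s)\,ds,\qquad
\gamma_t=\exp\Big(-\int_0^tB(s,Z_s)\,dV_s-\tfrac12\int_0^t|B(s,Z_s)|^2ds\Big).
\]
The hypotheses of \cite[Theorem 2.1]{GG} are $\E\gamma_T=1$ and the following assumption, which is in force below only where we say so.

\begin{assumption}\label{ass growth}
For some constants $K_0,K_1,K_2\ge0$ we have $K_1\E|X_0|+K_2\E|X_0|^2<\infty$ (with $0\cdot\infty=0$) and, for all $(t,z)$,
\[
|b|^2\le K_0+K_1|z|^2,\qquad
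|\sigma|^2+|\rho|^2+|B|^2+\|\eta\|^2+\|\xi\|^2\le K_0+K_2|z|^2 .
\]
\end{assumption}

We use the operators of \cite{GG}. Write $f_t(x)=f(t,x,Y_t)$ for $f=b,\sigma,\rho,B$, and $f_t(x,\frz)=f(t,x,Y_{t-},\frz)$ for $f=\eta,\xi$. Set
\begin{gather*}
\cL_t=\tfrac12(\sigma^{ik}_t\sigma_t^{jk}+\rho_t^{il}\rho_t^{jl})D_{ij}+b^i_tD_i,
\qquad \cM^k_t=\rho^{ik}_tD_i+B^k_t,\\
I^\xi_t\vp(x,\frz)=\vp(x+\xi_t(x,\frz))-\vp(x),\qquad
J^\xi_t\vp=I^\xi_t\vp-\xi^i_tD_i\vp,
\end{gather*}
and define $I^\eta_t$, $J^\eta_t$ in the same way. We abbreviate
\begin{align*}
\cA_t\vp&=\cL_t\vp+\int_{\frZ_0}J^\eta_t\vp\,\nu_0(d\frz)+\int_{\frZ_1}J^\xi_t\vp\,\nu_1(d\frz),\\
|\cA|_t\vp&=|\cL_t\vp|+\int_{\frZ_0}|J^\eta_t\vp|\,\nu_0(d\frz)+\int_{\frZ_1}|J^\xi_t\vp|\,\nu_1(d\frz),
\end{align*}
with $\cA_t\vp=0$ where $|\cA|_t\vp=\infty$. We show in Section \ref{sec prelim} that for every solution the conditional distributions $P_t$ have a weakly cadlag version, and we always take this version.

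\begin{definition}
A function $\vp\in C^2_b$ is \emph{admissible} if $\int_0^TP_t(|\cA|_t\vp)\,dt<\infty$ almost surely and $P_t(|\cM_t\vp|)<\infty$ a.e.
\end{definition}

This asks only that the Lebesgue integrals in the equations below converge absolutely. The existence of the stochastic integrals is part of the conclusion.

\begin{theorem}\label{thm eq}
Let $Z$ be any solution of \eqref{system}.
\begin{enumerate}
\item[(i)] The limit
\begin{equation}\label{m}
m_t=\lim_{n\to\infty}\E\Big(B(t,Z_t)\,e^{-\frac1n\int_0^t|B(s,Z_s)|\,ds}\,\Big|\,\cF^Y_t\Big)
\end{equation}
exists in $L_2([0,T])$ in probability, and $m_t=P_t(B_t)$ a.e.\ on the set $\{P_t(|B_t|)<\infty\}$. The innovation process $\bar V_t=\tilde V_t-\int_0^tm_s\,ds$ is an $\cF^Y_t$-Wiener process.
\item[(ii)] Let $\lambda_t=\exp(\int_0^tm_s\,d\tilde V_s-\frac12\int_0^t|m_s|^2ds)$ and $\mu_t=\lambda_tP_t$. For every admissible $\vp$, almost surely for all $t\in[0,T]$,
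\begin{align}
\mu_t(\vp)={}&\mu_0(\vp)+\int_0^t\mu_s(\cA_s\vp)\,ds+\int_0^t\mu_s(\cM^k_s\vp)\,d\tilde V^k_s\nonumber\\
&+\int_0^t\!\!\int_{\frZ_1}\mu_{s-}(I^\xi_s\vp)\,\tilde N_1(d\frz,ds),\label{zakai}\\
P_t(\vp)={}&P_0(\vp)+\int_0^tP_s(\cA_s\vp)\,ds+\int_0^t\big(P_s(\cM^k_s\vp)-P_s(\vp)m^k_s\big)\,d\bar V^k_s\nonumber\\
&+\int_0^t\!\!\int_{\frZ_1}P_{s-}(I^\xi_s\vp)\,\tilde N_1(d\frz,ds).\label{ks}
\end{align}
The stochastic integrands are almost surely square integrable with respect to $ds$ and $\nu_1(d\frz)ds$, respectively.
\item[(iii)] If the coefficients are locally bounded, then every $\vp\in C^2_0$ is admissible. Under Assumption \ref{ass growth} every $\vp\in C^2_b$ is admissible, and $m_t=P_t(B_t)$ a.e.
\item[(iv)] If $\E\gamma_T=1$ and $dQ=\gamma_T\,dP$, then $\mu_t(\vp)=\E_Q(\gamma_t^{-1}\vp(X_t)|\cF^Y_t)$ almost surely, for each $t$ and each bounded Borel function $\vp$.
\end{enumerate}
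\end{theorem}

\begin{remark}
The theorem contains \cite[Theorem 2.1]{GG}, and it goes further even under Assumption \ref{ass growth}. For example, let $d=d'=1$, $X_0=1$, $\rho=x$, $B=-x$, and let the other coefficients vanish. With $U_t=\exp(\tilde V_t-t/2)$, It\^o's formula gives $0<U_t/X_t=1-\int_0^tU_s\,ds$. Thus $\tilde V$ is not a Wiener process under any probability equivalent to $P$, and so $\E\gamma_T<1$.
\end{remark}

Next we turn to the innovation problem. Define
\[
\bar Y_t=Y_t-\int_0^tm_s\,ds=Y_0+\bar V_t+\int_0^t\!\!\int_{\frZ_1}\frz\,\tilde N_1(d\frz,ds).
\]
The jump measure of $\bar Y$ is $N_1$. Hence $\cF_t^{\bar Y}$ is generated by $Y_0$ and by $\bar V$ and $N_1$ up to time $t$, and the conjecture of \cite{GG} is that
\begin{equation}\label{conj}
\cF^Y_t=\cF^{\bar Y}_t\quad\text{for all }t\in[0,T].
\end{equation}
For $z=(x,y)$ and $z'=(x',y')$ we abbreviate $f=f(t,z)$ and $f'=f(t,z')$.

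\begin{assumption}\label{ass lip}
The coefficients are locally bounded, and $b$ is locally Lipschitz in $z$, uniformly in $t$. There are a constant $K\geq0$ and a locally bounded Borel function $\Lambda(t,z)\ge0$ such that, for all $t,z,z'$,
\begin{multline}\label{lip1}
|\sigma-\sigma'|^2+|\rho-\rho'|^2+|B-B'|^2+\|\eta-\eta'\|^2+\|\xi-\xi'\|^2\\
\le(\Lambda+\Lambda')|z-z'|^2,
\end{multline}
\begin{multline}\label{lip2}
(x-x')\big(2(b-b')-(\rho+\rho')(B-B')\big)\\
\le(\Lambda+\Lambda')|z-z'|^2+K(|\rho|+|\rho'|)|x-x'||y-y'|.
\end{multline}
\end{assumption}

\begin{assumption}\label{ass tail}
Almost surely $\int_0^TP_t(|B_t|^2+|\rho_t|^2)\,dt<\infty$, and
\[
\sup_{t\le T}\E\,\Lambda(t,Z_t)^2e^{\Psi(\Lambda(t,Z_t))}<\infty
\]
for a nondecreasing function $\Psi:[0,\infty)\to[0,\infty)$ satisfying \eqref{osgood}.
\end{assumption}

\begin{theorem}\label{thm inn}
Under Assumptions \ref{ass lip} and \ref{ass tail} the equality \eqref{conj} holds. In particular, $(P_t)$ and $(\mu_t)$ are adapted to the filtration generated by $Y_0$, $\bar V$ and $N_1$.
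\end{theorem}

\begin{corollary}\label{cor}
Let Assumption \ref{ass growth} hold, and let all coefficients be Lipschitz in $z$, uniformly in $t$, with $\eta$ and $\xi$ viewed as $L_2$-valued functions. Then each of the following conditions implies \eqref{conj}.
\begin{enumerate}
\item[(a)] The bound \eqref{tail rho} holds with a nondecreasing $\Psi\geq0$ satisfying \eqref{osgood}. This is the case, in particular, if $\rho$ is bounded.
\item[(b)] The function $B$ is bounded, and $\rho B$ is Lipschitz in $x$, uniformly in $(t,y)$.
\end{enumerate}
\end{corollary}

Condition (b) is among the hypotheses of \cite[Theorem 2.1]{DGG}. In (a) one can take, for example, $\Psi(r)=r/\log(e+r)$. The next theorem shows that \eqref{osgood} cannot be weakened.

\begin{theorem}\label{thm ex}
Let $T>0$, and let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\int_1^\infty\Psi(r)r^{-2}dr<\infty$. There is a system \eqref{system} without jumps, with $d=3$, $d'=2$, $b=0$, $\sigma=0$ and $Y_0=0$, such that
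\begin{enumerate}
\item[(i)] $\rho=\rho(t,x)$ is linear in $x$, $B=B(t,x)$ is bounded, and both are Lipschitz in $x$, uniformly in $t$;
\item[(ii)] $X_0$ has moments of all orders, and \eqref{tail rho} holds;
\item[(iii)] $\cF^Y_t\not\subset\cF^{\bar V}_T$ for every $t\in(0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
This system satisfies Assumption \ref{ass growth}, and $\E\gamma_T=1$ because $B$ is bounded. Its coefficients depend on $t$, and $\rho B$ is not Lipschitz. We do not decide whether a counterexample exists with time independent Lipschitz coefficients, or with Lipschitz $\rho B$ when both factors are unbounded.
\end{remark}

\section{Preliminaries}\label{sec prelim}

In this section $Z$ is an arbitrary solution. Passing to $(\cF_{t+})$, we may assume that $(\cF_t)$ is right-continuous. We use two classical facts.

First, a Wiener process and a Poisson measure relative to the same filtration are independent, and their increments after time $t$ are jointly independent of the $\sigma$-algebra at time $t$; see \cite[Theorem II.6.3]{IW}.

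Second, consider the completed filtration generated by an initial random variable, a Wiener process and a Poisson measure with characteristic measure $\nu_1$, all three independent. It is right-continuous. Each of its martingales is the sum of its initial value and stochastic integrals, against the Wiener process and the compensated measure, of predictable functions $u$ and $v$ with
\begin{equation}\label{class}
\int_0^T|u_t|^2dt+\int_0^T\!\!\int_{\frZ_1}|v_t(\frz)|\wedge|v_t(\frz)|^2\,\nu_1(d\frz)dt<\infty\quad\text{(a.s.)};
\end{equation}
see \cite[Theorem III.4.34]{JS}.

The measure $N_1$ is the jump measure of $Y$. Hence $N_1$ and $\tilde V$ are $\cF_t^Y$-adapted, and together with $Y_0$ they generate $(\cF^Y_t)$, as in \cite[Lemma 4.2]{GG}. Let $\Pi$ and $\Pi_0$ be the laws of $Y$ and of $Y_0+V+\int_0^\cdot\int\frz\,\tilde N_1(d\frz,ds)$ on the space $\bD$ of cadlag paths. The next lemma adapts a well-known argument for continuous observations, see \cite[Chapter 7]{LS}.

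\begin{lemma}\label{lem obs}
We have $\Pi\ll\Pi_0$, and $(\cF_t^Y)$ is right-continuous. There is an $\cF^Y_t$-predictable process $m$ with $\int_0^T|m_t|^2dt<\infty$ (a.s.) such that:
\begin{enumerate}
\item[(i)] $\bar V=\tilde V-\int_0^\cdot m_s\,ds$ is an $\cF^Y_t$-Wiener process;
\item[(ii)] the density process of $\Pi$ with respect to $\Pi_0$, evaluated at $Y$, is $\lambda_t=\exp(\int_0^tm_s\,d\tilde V_s-\frac12\int_0^t|m_s|^2ds)$;
\item[(iii)] every $\cF^Y_t$-martingale $M$ satisfies $dM_t=u_t\,d\bar V_t+\int v_t(\frz)\,\tilde N_1(d\frz,dt)$ with $\cF^Y_t$-predictable $u$, $v$ as in \eqref{class}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t:\int_0^t|B(s,Z_s)|^2ds\ge n\}\wedge T$, and let $Y^n$ be obtained from $Y$ by omitting the drift after $\tau_n$. By Girsanov's theorem $Y^n$ has law $\Pi_0$ under the probability $\gamma_{\tau_n}dP$, which is equivalent to $P$. If $\Pi_0(A)=0$, then $P(Y\in A)\le P(\tau_n<T)\to0$. Thus $\Pi\ll\Pi_0$. The $\Pi_0$-completed canonical filtration is right-continuous, and it remains so when the $\Pi$-null sets are added. Hence $(\cF^Y_t)$ is right-continuous.

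We now work on $\bD$, keeping the symbols $\tilde V$ and $N_1$. Under $\Pi_0$ the density process $\lambda$ has $\lambda_0=1$ and
\[
d\lambda_t=u_t\,d\tilde V_t+\int v_t(\frz)\,\tilde N_1(d\frz,dt).
\]
If $\nu_1(\Gamma)<\infty$, then $\tilde N_1((0,t]\times\Gamma)$ is a martingale under both measures, so its product with $\lambda$ is a $\Pi_0$-martingale. The compensator $\int_0^t\int_\Gamma v\,d\nu_1ds$ of their covariation therefore vanishes. It follows that $v=0$ and that $\lambda$ is continuous. Under $\Pi$ we have $\inf_t\lambda_t>0$. Setting $m=u/\lambda$ we get (ii), and Girsanov's theorem gives (i).

By Bayes' formula a $\Pi$-martingale is of the form $M=M'/\lambda$, where $M'$ is a $\Pi_0$-martingale, with integrands $u'$, $v'$ say. Its representation remains valid under $\Pi$, since $\Pi\ll\Pi_0$ and $N_1$ has the same compensator under both measures. It\^o's formula now gives
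\[
dM_t=(\lambda_t^{-1}u'_t-M_{t-}m_t)\,d\bar V_t+\int\lambda_t^{-1}v'_t(\frz)\,\tilde N_1(d\frz,dt).\qedhere
\]
\end{proof}

From now on $m$ denotes the process of Lemma \ref{lem obs}. Formula \eqref{m} will be proved in Section \ref{sec eq}.

By a theorem of Yor \cite{Yor}, see also \cite[Lemma 3.4]{GG}, the conditional distributions of a cadlag process with respect to a complete right-continuous filtration have a weakly cadlag version. This gives the process $(P_t)$. For nonnegative $\cF^Y_t\otimes\mathcal B(\bR^d)$-measurable $f$ we have $P_t(f)=\E(f(X_t)|\cF^Y_t)$ (a.s.).

We write $\hat u_t=\E(u_t|\cF^Y_t)$. For integrands we choose predictable versions, so that this identity holds for almost every $t$, or almost every $(t,\frz)$. For semimartingales we choose cadlag versions. The point of the next lemma is that no moments of $f$ or $B$ are assumed.

\begin{lemma}\label{lem proj}
Let $S$ be a bounded $\cF_t$-semimartingale with
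\[
dS_t=a_t\,dt+f_t\,dV_t+\int_{\frZ_1}h_t(\frz)\,\tilde N_1(d\frz,dt)+dM^0_t,
\]
where $\E\int_0^T|a_t|\,dt<\infty$, $h$ is bounded, and $M^0$ is a sum of stochastic integrals against $W$ and $\tilde N_0$. Put $g_t=f_t+S_tB(t,Z_t)$ and $\Theta_t=\int_0^t|g_s|\,ds$. Then
\begin{equation}\label{proj}
d\hat S_t=\hat a_t\,dt+H_t\,d\bar V_t+\int_{\frZ_1}\hat h_t(\frz)\,\tilde N_1(d\frz,dt),
\end{equation}
where $H$ and $\hat h$ are almost surely square integrable, and
\begin{equation}\label{H}
H_t+\hat S_tm_t=\lim_{n\to\infty}\E(e^{-\Theta_t/n}g_t|\cF^Y_t)
\end{equation}
in $L_2([0,T])$ in probability. In particular, $H_t+\hat S_tm_t=\E(g_t|\cF^Y_t)$ a.e.\ on the set where $\E(|g_t|\,|\cF^Y_t)<\infty$.
\end{lemma}

\begin{proof}
Say that $U$ has drift $u$ if $U-\int_0^\cdot u_s\,ds$ is a local martingale. In a given filtration the drift is unique a.e. Suppose that $U$ is bounded and has $\cF_t$-drift $u$ with $\E\int_0^T|u_t|\,dt<\infty$. Then the local martingale is a martingale, and conditioning shows that
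\begin{equation}\label{drift}
\hat U_t-\int_0^t\hat u_s\,ds\quad\text{is an $\cF^Y_t$-martingale.}
\end{equation}
Applying this to $S$ and using Lemma \ref{lem obs}(iii), we obtain \eqref{proj} with some $H$, and with some $v$ in place of $\hat h$. We identify them by computing the drift of a product in two ways, as in the innovation method \cite{FKK}.

Let $\nu_1(\Gamma)<\infty$ and $U_t=2^{-N_1((0,t]\times\Gamma)}$. Since $N_0$ and $N_1$ have no common jump times, the $\cF_t$-drift of $SU$ and the $\cF^Y_t$-drift of $\hat SU$ are
\[
U\Big(a-\tfrac12\int_\Gamma(S+h)\,d\nu_1\Big)\quad\text{and}\quad
U\Big(\hat a-\tfrac12\int_\Gamma(\hat S+v)\,d\nu_1\Big).
\]
By \eqref{drift}, applied to $SU$, we get $\int_\Gamma v\,d\nu_1=\int_\Gamma\hat h\,d\nu_1$ a.e. As $\Gamma$ is arbitrary, $v=\hat h$. This function is bounded, so \eqref{class} shows that it is square integrable.

Next suppose that $\E\Theta_T<\infty$, and take $U_t=\exp(\ri\tilde V^k_t)$, where $\ri^2=-1$. The two drifts are now
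\[
U(a-\tfrac12S+\ri g^k)\quad\text{and}\quad U\big(\hat a-\tfrac12\hat S+\ri(H^k+\hat Sm^k)\big).
\]
Hence $H+\hat Sm=\hat g$ a.e., again by \eqref{drift}.

In general $\Theta_T<\infty$ almost surely. The process $S^n=e^{-\Theta/n}S$ satisfies the hypotheses of the lemma, with
\[
a^n=e^{-\Theta/n}(a-|g|S/n),\qquad g^n=e^{-\Theta/n}g,\qquad\int_0^T|g^n_t|\,dt\le n.
\]
So the corresponding integrand $H^n$ satisfies $H^n+\hat S^nm=\hat g^n$. Let $c$ be a bound for $|S|$, and let $M^n$ be the martingale part of $\hat S^n-\hat S$. Then $M^n_0=0$ and
\[
\E|M^n_T|\le2c\,\E(1-e^{-\Theta_T/n})+\E\int_0^T(1-e^{-\Theta_t/n})|a_t|\,dt\to0 .
\]
Put $\tau_n=\inf\{t:|M^n_t|\ge1\}$. Doob's inequality gives $P(\tau_n\le T)\to0$. The jumps of $M^n$ are bounded by $4c$, so
\[
\E\int_0^{\tau_n\wedge T}|H^n_t-H_t|^2dt\le\E|M^n_{\tau_n\wedge T}|^2\le(1+4c)\,\E|M^n_T|\to0 .
\]
Moreover, $|\hat S^n_t-\hat S_t|\le c\,\E(1-e^{-\Theta_T/n}|\cF^Y_t)\to0$ uniformly in $t$, in probability. This proves \eqref{H}. The last assertion follows by conditional dominated convergence.
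\end{proof}

We also need the coupling of Yamada and Watanabe, in two forms. Either let $s=0$ and $\cI=\bar Y$, or let $s\in(0,T)$ and $\cI=(\bar Y_t-\bar Y_s)_{t\in[s,T]}$. On an auxiliary space take $(Y^1,Y^2,\cI)$ such that each $(Y^i,\cI)$ has the law of $(Y,\cI)$, and $Y^1$, $Y^2$ are conditionally independent given $\cI$. Let $\cG_t$ be generated by $Y^1$ and $Y^2$ up to time $t$. We write $P$ and $\E$ on auxiliary spaces too. For bounded Borel functions $F$ on $\bD$ we then have
\begin{equation}\label{variance}
\E|F(Y^1)-F(Y^2)|^2=2\,\E|F(Y)-\E(F(Y)|\cI)|^2 .
\end{equation}

\begin{lemma}\label{lem coupling}
For $t\ge s$ the common increments of $\bar Y$ after $t$ are independent of $\cG_t$. In the first case, $Y^1=Y^2$ (a.s.) implies \eqref{conj}. In the second case, the restrictions of $Y^1$ and $Y^2$ to $[0,s]$ are independent.
\end{lemma}

\begin{proof}
Split $\cI$ into its part $\cI_t$ up to time $t$ and its increments $\cI^t$ after $t$. The first is $\cF_t^Y$-measurable. The second is independent of $\cF^Y_t$, because $\bar V$ and $N_1$ are a Wiener process and a Poisson measure relative to $(\cF^Y_t)$. So for bounded $F$ depending on the path up to time $t$,
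\[
\bar F:=\E(F(Y)|\cI)=\E(F(Y)|\cI_t).
\]
For two such functions and a bounded measurable $G$ it follows that
\[
\E F_1(Y^1)F_2(Y^2)G(\cI^t)=\E\bar F_1\bar F_2G(\cI^t)=\E(\bar F_1\bar F_2)\,\E G(\cI^t),
\]
which is the first assertion. If $Y^1=Y^2$, then $F(Y)=\bar F$ by \eqref{variance}, which gives the second. For the third, note that $\bar F$ is constant when $t=s$.
\end{proof}

\section{Proof of Theorem \ref{thm eq}}\label{sec eq}

Statement (i) follows from Lemma \ref{lem obs}(i) and from Lemma \ref{lem proj} with $S=1$, for which $H=0$.

To prove (ii), let $\vp$ be admissible, and put
\[
p_t=P_t(|\cA|_t\vp),\qquad e_t=\exp\Big(-\int_0^tp_s\,ds\Big),\qquad S_t=e_t\vp(X_t).
\]
The process $e$ is positive, continuous and $\cF^Y_t$-adapted. By It\^o's formula $S$ has the form required in Lemma \ref{lem proj}, with
\[
a_t=e_t(\cA_t\vp-p_t\vp)(X_t),\qquad g_t=e_t\cM_t\vp(X_t),\qquad h_t=e_tI^\xi_t\vp(X_{t-}).
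\]
Here $|h|\le2\sup|\vp|$ and
\[
\E\int_0^T|a_t|\,dt\le(1+\sup|\vp|)\,\E\int_0^Te_tp_t\,dt\le1+\sup|\vp| .
\]
We have $\hat S_t=e_tP_t(\vp)$. Since $X_{t-}=X_t$ and $P_{t-}=P_t$ a.e., the lemma gives \eqref{proj} with
\begin{gather*}
\hat a_t=e_t\big(P_t(\cA_t\vp)-p_tP_t(\vp)\big),\qquad\hat h_t=e_tP_{t-}(I^\xi_t\vp),\\
H_t=e_t\big(P_t(\cM_t\vp)-P_t(\vp)m_t\big).
\end{gather*}
The product rule for $e_t^{-1}\hat S_t$ yields \eqref{ks}, together with the square integrability of the integrands. Next, $d\lambda_t=\lambda_tm_t\,d\tilde V_t$. In the product rule for $\lambda_tP_t(\vp)$ the covariation term turns $d\bar V_t$ into $d\tilde V_t$, and the term $P_t(\vp)\,d\lambda_t$ then cancels $-\lambda_tP_t(\vp)m_t\,d\tilde V_t$. What remains is \eqref{zakai}.

For (iii), let the coefficients be locally bounded and $\vp\in C^2_0$. Then $\cM_t\vp$ is bounded in $x$. The function $|\cA|_t\vp$ need not be bounded, because of jumps into the support of $\vp$ from far away. To control these, choose $R>1$ and $\chi\in C^2_0$ with $\chi\ge|\vp|$ and $\chi(x)=0$ for $|x|\ge R-1$. For $|x|\ge R$,
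\[
|\cA|_t\vp(x)\le\int_{\frZ_0}\chi(x+\eta_t(x,\frz))\,\nu_0(d\frz)+\int_{\frZ_1}\chi(x+\xi_t(x,\frz))\,\nu_1(d\frz)=\cA_t\chi(x).
\]
Let $\tau_n=\inf\{t:|Y_t|\ge n\}\wedge T$. For $t<\tau_n$ and $|x|<R$, Taylor's formula bounds $|\cA|_t\vp(x)$ and $|\cA|_t\chi(x)$ by a constant. Hence there is a constant $C_n$ such that
\[
0\le|\cA|_t\vp\le\cA_t\chi+C_n\quad\text{on $\bR^d$, for $t<\tau_n$}.
\]
The process $\chi(X_t)-\int_0^t\cA_s\chi(X_s)\,ds$ is a local martingale. Localisation and monotone convergence therefore give
\[
\E\int_0^{\tau_n}P_t(|\cA|_t\vp)\,dt\le\E\int_0^{\tau_n}(\cA_t\chi(X_t)+C_n)\,dt\le\sup\chi+C_nT .
\]
Almost surely $\tau_n=T$ for large $n$, so $\vp$ is admissible.

Under Assumption \ref{ass growth}, for $\vp\in C_b^2$,
\begin{equation}\label{growth}
\big(|\cA|_t\vp+|\cM_t\vp|+|B_t|^2+|\rho_t|^2\big)(X_t)\le C(1+K_1|Z_t|+K_2|Z_t|^2).
\end{equation}
We have the standard estimate $\E\one_A\sup_t|Z_t|^p\le C(1+\E\one_A|Z_0|^p)$ for $A\in\cF_0$ and $p=1,2$; see \cite[Remark 2.1]{GG}. So the right-hand side of \eqref{growth} is integrable over $\{|Y_0|\le n\}\times[0,T]$ for every $n$. These events belong to $\cF^Y_0$, and the rest of (iii) follows.

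Finally, if $\E\gamma_T=1$, then $Y$ has law $\Pi_0$ under $Q$. Lemma \ref{lem obs}(ii) gives $\lambda_t=\E_Q(\gamma_t^{-1}|\cF^Y_t)$, and (iv) is Bayes' formula. \qed

\section{Proof of Theorem \ref{thm inn}}\label{sec inn}

The reduction of the innovation problem to pathwise uniqueness follows \cite{AM,HL}. We represent the two filters by weighted copies of the signal, in the spirit of \cite{KX}. We compare them through a bounded quantity built from the geometric mean of the weights, which resembles the cone cost of \cite{LMS}. No moments of the weights beyond the first are then needed. The proof ends with an Osgood argument of the kind used by Yudovich \cite{Yu}.

In this section the upper indices $i=1,2$ label copies. Take $Y^1$, $Y^2$ from Lemma \ref{lem coupling} with $\cI=\bar Y$. They have the same $Y_0$, $\bar V$ and $N_1$, and we must show that $Y^1=Y^2$. Write $m_t$ and $P_t(|B_t|^2+|\rho_t|^2)$, up to null sets, as predictable functionals $m_t(Y)$ and $k_t(Y)\geq0$ on $\bD$. Set $m^i=m(Y^i)$ and $k^i=k(Y^i)$, so that
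\[
Y^i_t=\bar Y_t+\int_0^tm^i_s\,ds .
\]

Enlarge the space by a uniform random variable $\vartheta$, a Wiener process $W$ and a Poisson measure $N_0$ with characteristic measure $\nu_0$, independent of each other and of $\cG_T$. We use the augmented filtration generated by $(\cG_t)$, $\vartheta$, $W$ and $N_0$. By Lemma \ref{lem coupling}, $(W,\bar V)$ is a Wiener process and $N_0$, $N_1$ are Poisson measures for it. Choose $X_0$ as a function of $(\vartheta,Y_0)$ so that $(X_0,Y_0)$ has the given initial law. With $Z^i=(X^i,Y^i)$ and $h^i_t=B(t,Z^i_t)-m^i_t$, solve
\begin{equation}\label{copies}
\begin{split}
dX^i_t={}&b(t,Z^i_t)\,dt+\sigma(t,Z^i_t)\,dW_t+\rho(t,Z^i_t)(d\bar V_t-h^i_t\,dt)\\
&+\int_{\frZ_0}\eta(t,Z^i_{t-},\frz)\,\tilde N_0(d\frz,dt)+\int_{\frZ_1}\xi(t,Z^i_{t-},\frz)\,\tilde N_1(d\frz,dt),\\
dL^i_t={}&L^i_th^i_t\,d\bar V_t,\qquad X^i_0=X_0,\quad L^i_0=1 .
\end{split}
\end{equation}
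The coefficients are locally bounded and locally Lipschitz. So for each $n$ there is a unique strong solution on $[0,\tau^i_n\wedge T]$, where $\tau_n^i=\tau_n(Z^i)$ and
\[
\tau_n(Z)=\inf\Big\{t\in[0,T]:|Z_t|+\int_0^t|m_s(Y)|^2ds\ge n\Big\}.
\]
Explosion is not excluded. We set $L^i_t=0$ and $X^i_t=0$ if $t\ge\tau^i_n$ for all $n$. Write $\langle\,\cdot\,\rangle=\E(\,\cdot\,|\cG_T)$.

\begin{lemma}\label{lem bayes}
Let $t\in[0,T]$, let $f\ge0$ be a Borel function, and write $\E(f(Z_t)|\cF^Y_t)=F(Y)$. Then for $i=1,2$,
\begin{equation}\label{bayes}
\langle L^i_tf(Z^i_t)\rangle=F(Y^i)\quad\text{(a.s.)},\qquad
\lim_{n\to\infty}\E L^i_{\tau^i_n}\one_{\tau^i_n\le T}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=\tau^i_n\wedge T$. The integral $\int_0^\tau|h^i_s|^2ds$ is bounded, so $L^i_\tau\,dP$ is a probability. Under it, with $V^i_t=\bar V_t-\int_0^{t\wedge\tau}h^i_s\,ds$, the pair $(W,V^i)$ is a Wiener process. The measures $N_0$, $N_1$ keep their compensators, and the initial law is unchanged. On $[0,\tau]$ the process $Z^i$ solves \eqref{system} with $V^i$ in place of $V$.

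By the local Lipschitz property, \eqref{system} has a pathwise unique maximal strong solution, whose law is determined by the initial law. Hence the solution $Z'$ driven by $(W,V^i,N_0,N_1)$ has the law of $Z$ under the new probability, and it agrees with $Z^i$ on $[0,\tau]$. In particular, $\tau_n(Z')=\tau^i_n$. Thus, for bounded $G\ge0$ depending on the path up to time $t$,
\begin{gather*}
\E L^i_t\one_{t<\tau^i_n}f(Z^i_t)G(Y^i)=\E\one_{t<\tau_n(Z)}f(Z_t)G(Y),\\
\E L^i_{\tau^i_n}\one_{\tau^i_n\le T}=P(\tau_n(Z)\le T).
\end{gather*}
Almost surely $\tau_n(Z)=\infty$ for large $n$. Letting $n\to\infty$ gives the second assertion, and also $\E(L^i_tf(Z^i_t)|\cF^{Y^i}_t)=F(Y^i)$. Now $(L^i_t,Z^i_t)$ is a function of $(Y^i_s)_{s\le t}$ and of $(\vartheta,W,N_0)$, and the latter is independent of $\cG_T$. So conditioning on $\cG_T$ gives the same result.
\end{proof}

Write $B^i=B(t,Z^i_t)$, and similarly for the other coefficients and for $\Lambda$. By Lemma \ref{lem bayes} and Theorem \ref{thm eq}(i), almost surely for almost every $t$,
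\begin{equation}\label{means}
\langle L^i\rangle=1,\qquad\langle L^iB^i\rangle=m^i,\qquad\langle L^i(|B^i|^2+|\rho^i|^2)\rangle=k^i .
\end{equation}
Let $\Delta$ denote the difference between the first and the second copy. Define
\begin{gather*}
G=\sqrt{L^1L^2},\qquad\psi=(1+|\Delta Z|^2)^{-1},\qquad c=1-\psi=\psi|\Delta Z|^2,\\
\Phi=1-\langle G\psi\rangle,\qquad\Xi=\langle G(\Lambda^1+\Lambda^2)c\rangle,\qquad
\bar\rho=\tfrac12(|\rho^1|+|\rho^2|),\\
u=|\Delta m|+K|\Delta Y|,\qquad k=1+k^1+k^2+K^2(1+|\Delta Y|^2),\\
A=G\big(3(\Lambda^1+\Lambda^2)c+u^2+2\sqrt{c\psi}\,(1+\bar\rho)u\big).
\end{gather*}
The processes $u$ and $k$ are $\cG_T$-measurable, and $\int_0^Tk_t\,dt<\infty$ (a.s.). Since $\langle G\rangle\le1$ and $\psi\le(1+|\Delta Y|^2)^{-1}$, we have
\begin{equation}\label{Phi}
\langle Gc\rangle\le\Phi\le1,\qquad|\Delta Y|^2\le(1+|\Delta Y|^2)\Phi .
\end{equation}

\begin{lemma}\label{lem est}
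Up to the time $\tau_n^1\wedge\tau^2_n\wedge T$ the drift of $G\psi$ is at least $-A$. Moreover,
\begin{equation}\label{A}
\langle A\rangle\le12\,\Xi+34\,k\Phi\quad\text{almost surely, for almost every }t.
\end{equation}
\end{lemma}

\begin{proof}
With $\bar h=(h^1+h^2)/2$, It\^o's formula gives
\[
dG=G\big(\bar h\,d\bar V-\tfrac18|\Delta h|^2dt\big).
\]
In the product rule for $G\psi$, the covariation with $G$ has the effect of adding $\Delta\rho\,\bar h$ to the drift of $\Delta X$. The result is
\[
\Delta b-\rho^1h^1+\rho^2h^2+\Delta\rho\,\bar h=\Delta b-\tfrac12(\rho^1+\rho^2)(\Delta B-\Delta m).
\]
Also $d\Delta Y=\Delta m\,dt$. The function $\psi(z)=(1+|z|^2)^{-1}$ has gradient $-2\psi^2z$ and is a convex function of $|z|^2$. Hence
\[
\psi(z+v)-\psi(z)-v\nabla\psi(z)\ge-\psi^2(z)|v|^2,
\]
and the same bound holds for $\frac12v^jv^lD_{jl}\psi(z)$. So the drift of $G\psi$ is at least $-G$ times
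\begin{align*}
\tfrac18\psi|\Delta B-\Delta m|^2
&+\psi^2\Delta X\big(2\Delta b-(\rho^1+\rho^2)\Delta B\big)\\
&+\psi^2\big(\Delta X(\rho^1+\rho^2)\Delta m+2\Delta Y\Delta m\big)\\
&+\psi^2\big(|\Delta\sigma|^2+|\Delta\rho|^2+\|\Delta\eta\|^2+\|\Delta\xi\|^2\big).
\end{align*}
By \eqref{lip1} and \eqref{lip2} this expression is at most
\[
\tfrac94(\Lambda^1+\Lambda^2)c+\tfrac14|\Delta m|^2+2\psi^2|\Delta Z|(1+\bar\rho)u .
\]
Since $\psi^2|\Delta Z|\le\sqrt{c\psi}$, the first assertion follows.

To prove \eqref{A}, use \eqref{means} to write
\[
\Delta m=\langle G\psi\Delta B\rangle+\langle(L^1-G\psi)B^1\rangle-\langle(L^2-G\psi)B^2\rangle .
\]
The first term has norm at most $\sqrt\Xi$, by the Cauchy--Schwarz inequality and \eqref{lip1}. For the second, note that
\[
L^1-G\psi=\sqrt{L^1}\big(\sqrt{L^1}-\psi\sqrt{L^2}\big),\qquad
\big\langle(\sqrt{L^1}-\psi\sqrt{L^2})^2\big\rangle\le2\Phi .
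\]
So its norm is at most $\sqrt{2k^1\Phi}$, and the third term is estimated in the same way. Thus $|\Delta m|^2\le2\Xi+8(k^1+k^2)\Phi$. With \eqref{Phi} this gives
\[
u^2\le4\Xi+16k\Phi .
\]
Next, $\bar\rho^{\,2}\le|\rho^1||\rho^2|+\frac14|\Delta\rho|^2$. By \eqref{means}, \eqref{Phi} and \eqref{lip1},
\begin{align*}
\big\langle G\sqrt{c\psi}\,(1+\bar\rho)\big\rangle^2
&\le2\langle Gc\rangle\big\langle G\psi(1+\bar\rho^{\,2})\big\rangle\\
&\le2\Phi\big(1+\sqrt{k^1k^2}+\tfrac14\Xi\big)\le2k\Phi+\tfrac12\Xi .
\end{align*}
Since $\langle A\rangle\le3\Xi+2u^2+\langle G\sqrt{c\psi}\,(1+\bar\rho)\rangle^2$, we obtain \eqref{A}.
\end{proof}

We can now prove the theorem. By the Cauchy--Schwarz inequality, Lemma \ref{lem bayes} and Assumption \ref{ass tail}, for all $r\ge0$ and $t\in[0,T]$,
\begin{equation}\label{tail}
\E G_t\Lambda^i_t\one_{\Lambda^i_t>r}\le\big(\E\Lambda(t,Z_t)^2\one_{\Lambda(t,Z_t)>r}\big)^{1/2}\le Ce^{-\Psi(r)/2}.
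\end{equation}
In particular, $\E\Xi_t$ is bounded in $t$. Put $e_t=\exp(-34\int_0^tk_s\,ds)$. By \eqref{A}, the random variable $\int_0^Te_s(A_s+34k_sG_s\psi_s)\,ds$ is integrable. By Lemma \ref{lem est}, the process
\[
e_tG_t\psi_t+\int_0^te_s(A_s+34k_sG_s\psi_s)\,ds,
\]
stopped at $\tau_n:=\tau^1_n\wedge\tau_n^2$, is a local submartingale starting from $1$. It is a submartingale, because the stopped weights are square integrable martingales. Furthermore, $\E L^i_{\tau_n\wedge T}=1$, so \eqref{bayes} gives
\[
\E G_{\tau_n}\one_{\tau_n\le T}\le\sum_{i=1,2}\big(\E L^i_{\tau_n^i}\one_{\tau^i_n\le T}\big)^{1/2}\to0 .
\]
Taking expectations and letting $n\to\infty$ we get
\[
1\le\E e_tG_t\psi_t+\E\int_0^te_s(A_s+34k_sG_s\psi_s)\,ds .
\]
Combining this with $\E e_t=1-34\,\E\int_0^te_sk_s\,ds$ and \eqref{A}, we arrive at
\begin{equation}\label{F}
\E e_t\Phi_t\le\int_0^t\E e_s(\langle A_s\rangle-34k_s\Phi_s)\,ds\le12\int_0^t\E e_s\Xi_s\,ds=:F(t).
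\end{equation}

The function $F$ is Lipschitz and nondecreasing, and $F(0)=0$. Split $\Xi$ according to whether $\Lambda^i\le r$ or $\Lambda^i>r$, with $r=2^j$. By \eqref{Phi}, \eqref{tail} and \eqref{F}, for almost every $t$ and all $j\ge0$,
\[
F'(t)\le C(2^jF(t)+\ve_j),\qquad\text{where }\ve_j=e^{-\Psi(2^j)/2}.
\]
Condition \eqref{osgood} means that $\sum_j2^{-j}\Psi(2^j)=\infty$. In particular, $\ve_j\downarrow0$. Suppose that $F(T)>0$. Then $F$ crosses $[\ve_j,\ve_{j-1}]$ for every large $j$, and during this crossing $F'\le C2^{j+1}F$. So the crossing takes at least the time
\[
\frac{\Psi(2^j)-\Psi(2^{j-1})}{C\,2^{j+2}} .
\]
Summation by parts shows that these times have infinite sum, which is impossible. Hence $F=0$, and $\Phi_t=0$ (a.s.) for each $t$. By \eqref{Phi} we get $Y^1=Y^2$, and Lemma \ref{lem coupling} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
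The first condition in Assumption \ref{ass tail} follows from \eqref{growth}. In case (a), Assumption \ref{ass lip} holds with $\Lambda=C(1+|\rho|)$. The second condition in Assumption \ref{ass tail} then holds with the function $r\mapsto\Psi((r/C-1)^+)$, which also satisfies \eqref{osgood}. In case (b), omitting $t$, we write
\begin{align*}
\rho(z)(B(z)-B(z'))={}&(\rho B)(x,y)-(\rho B)(x',y)-(\rho(x,y)-\rho(x',y))B(x',y)\\
&+\rho(z)(B(x',y)-B(x',y')).
\end{align*}
The norm of this is at most $C|x-x'|+C|\rho(z)||y-y'|$. Adding the same estimate with $z$ and $z'$ exchanged, we get Assumption \ref{ass lip} with a constant $\Lambda$, and we can take $\Psi(r)=r$.
\end{proof}

\section{Proof of Theorem \ref{thm ex}}\label{sec ex}

As in Tsirelson's example \cite{Ts}, information missing from $\bar V$ will be handed on through infinitely many time intervals which accumulate at zero. The signal contains a hidden constant $R$, and on the $k$-th block of intervals the observation has a drift only if $R=2^k$. This event is very unlikely, so little is handed on to the next block. The loss is made up by alternating sine shears with random phases, which separate nearby points at a rate of order $2^k$. This mechanism is borrowed from Pierrehumbert's mixing model \cite{Pi}. Negative moments of the separation are also the tool in the study of that model in \cite{BCG}.

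In this section $C$ denotes absolute constants, and upper indices of $V$, $\bar V$, $Y$, $B$ and $m$ denote coordinates.

\subsection*{The system}
Let $g\ge1$ be an absolute constant and $k_0\ge1$ a large integer. They are fixed later, in this order. For $k\ge k_0$ put
\begin{gather*}
a_k=\lceil\Psi(2^{k+1})+2^{k/2}\rceil,\qquad p_k=e^{-2a_k},\qquad n_k=a_{k+1}+3,\\
\delta_k=g2^{-k},\qquad\ve_k=2^{-6k}.
\end{gather*}
The assumption on $\Psi$ gives $\sum_k2^{-k}a_k<\infty$. Hence
\[
t_0:=\sum_{k\ge k_0}n_k\delta_k\to0\quad\text{as }k_0\to\infty .
\]
We require $t_0\le T\wedge1$ and $\sum_{k\ge k_0}p_k\le1$. Divide $(0,t_0]$ into \emph{steps} $(t_j,t_{j+1}]$, $j=-1,-2,\dots$, as follows. Counting from the right, there are $n_{k_0}$ steps of length $\delta_{k_0}$, then $n_{k_0+1}$ steps of length $\delta_{k_0+1}$, and so on. The steps of length $\delta_k$ form \emph{block} $k$, and $k(j)$ is the block of step $j$. The words ``first'' and ``last'' refer to the order of time, so the last step of block $k$ is followed by the first step of block $k-1$.

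Let $R=2^k$ with probability $p_k$ for $k\ge k_0$, and $R=0$ otherwise. The signal is $X=(R,U^0,U^1)$, with $U^0_0=U^1_0=0$. Fix a smooth function $\chi:\bR\to[0,1]$, supported in $(-1,1)$, with $\chi(0)=1$. On step $j$, with $k=k(j)$ and $i\in\{0,1\}$, $i\equiv j\pmod2$, the system is
\begin{equation}\label{example}
\begin{gathered}
dR=0,\qquad dU^i_t=R\,d(V^1_t+V^2_t),\qquad dU^{1-i}_t=0,\\
dY^1_t=\ve_k\chi(R-2^k)\sin(U^{1-i}_t/\ve_k)\,dt+dV^1_t,\qquad dY^2_t=dV^2_t .
\end{gathered}
\end{equation}
Outside $(0,t_0]$ we put $\rho=0$ and $B=0$. Property (i) is clear. Property (ii) follows from $|\rho(t,Z_t)|\le2R$, $p_ke^{\Psi(2^{k+1})}\le e^{-a_k}$ and $a_k\ge2^{k/2}$.

\subsection*{The filter}
Let $S_j$ be the integral of $d(Y^1+Y^2)$ over the union of the steps $j-1,j-3,\dots$. Within each block $k$ define, recursively, the $\cF^Y_{t_j}$-measurable phases
\[
\theta_j=\frac{2^k}{\ve_k}\Big(S_j-\sum_{l}\delta_k\ve_k\sin\theta_l\Big),
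\]
where $l$ runs over those of $j-1,j-3,\dots$ which belong to block $k$. On the event $\{R=2^k\}$ the observation has no drift before block $k$. On this event, by induction, the coordinate $U^{1-i}$ which is frozen on step $j$ of block $k$ equals $\ve_k\theta_j$. So on this step
\[
B^1(t,Z_t)=\one_{R=2^k}\,\ve_k\sin\theta_j .
\]
Put $w^l_t=P(R=2^l|\cF^Y_t)$. We apply Theorem \ref{thm eq} to the test functions $(r,u^0,u^1)\mapsto\chi(r-2^l)$. On step $j$ of block $k$ this gives
\begin{equation}\label{w}
m^1_t=w^k_t\ve_k\sin\theta_j,\qquad m^2_t=0,\qquad
dw^l_t=w^l_t(\one_{l=k}-w^k_t)\,\ve_k\sin\theta_j\,d\bar V^1_t .
\end{equation}
These equations have pathwise unique strong solutions. So on step $j$ the weights are functions of their values at $t_j$, of $\theta_j$ and of the increments of $\bar V^1$ on that step. Moreover, $w^l/p_l$ is a stochastic exponential with integrand bounded by $1$, so $\E(1/w^l_t)\le e/p_l$. By the inequalities of Doob and Markov,
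\begin{equation}\label{wbounds}
P\big(\sup_tw^l_t>\tfrac12\big)\le2p_l,\qquad P(w^l_t<e^{-3a_l})\le e^{1-a_l}\quad\text{for each }t .
\end{equation}

For a step $j\le-2$ put $k=k(j)$ and $k'=k(j+1)$. For $t\in[t_j,t_{j+1}]$ define
\[
\begin{array}{llll}
q_t=1-w^k_t,\quad&g_j=g,\quad&\kappa_j=\tfrac12\quad&\text{if }k'=k,\\[2pt]
q_t=w^k_t,&g_j=g/128,\quad&\kappa_j=e^{-3a_k}\quad&\text{if }k'=k-1 .
\end{array}
\]
In both cases $g_j=2^{k'}\delta_k\ve_k/\ve_{k'}$. Let $\zeta^1_j$ and $\zeta^2_j$ be the increments of $\bar V^1$ and $\bar V^2$ over step $j$. Since $S_{j+1}-S_{j-1}=\zeta^1_j+\zeta^2_j+\int_{t_j}^{t_{j+1}}m^1_t\,dt$, we have
\begin{gather}
\theta_{j+1}=F_j+\frac{2^{k'}}{\ve_{k'}}(\zeta^1_j+\zeta^2_j)\pm\frac{g_j}{\delta_k}\int_{t_j}^{t_{j+1}}q_t\sin\theta_j\,dt,\label{rec}\\
dq_t=\pm\ve_kq_t(1-q_t)\sin\theta_j\,d\bar V^1_t .\label{q}
\end{gather}
Here $F_j$ is $\cF^Y_{t_{j-1}}$-measurable, and the sign is minus if $k'=k$ and plus otherwise.

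\subsection*{Two copies}
Let $J$ be the first step of some block. Take the two copies of Lemma \ref{lem coupling} with $s=t_J$, and mark the second one by a prime. They are independent up to time $t_J$. After $t_J$ they have the same increments of $\bar V$, and these are Wiener increments for $(\cG_t)$. For $j\ge J$ put
\[
\Delta_j=|e^{\ri\theta_j}-e^{\ri\theta_j'}|=2\big|\sin\tfrac12(\theta_j-\theta'_j)\big| .
\]
For $j>J$ let $\cH_j$ be generated by $\cG_{t_{j-1}}$ and the increments of $\bar V^1$ within step $j-1$. Let $\cH_J$ be generated by $\cG_{t_{J-1}}$, the increments of both copies of $\bar V^1$ within step $J-1$, and the difference of the two copies of $\zeta^2_{J-1}$. Then $\cH_j\subset\cG_{t_j}\subset\cH_{j+1}$.

By \eqref{w} and \eqref{rec}, the difference $\theta_j-\theta'_j$, the variables $F_j$, $F'_j$ and all the weights at time $t_j$ are $\cH_j$-measurable. The average of the two copies of $\zeta^2_{j-1}$ is independent of $\cH_j$. By \eqref{rec}, $\theta_j$ is the sum of an $\cH_j$-measurable variable and $2^k/\ve_k$ times this average. So, given $\cH_j$, it is Gaussian with variance at least $4^k\ve_k^{-2}\delta_{k+1}/2\ge1$. Consequently,
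\begin{equation}\label{density}
\text{given $\cH_j$, the phase $\theta_j$ modulo $2\pi$ has a density bounded by $1$.}
\end{equation}
Since $\theta_J$ and $\theta'_J$ are independent, \eqref{density} also gives $\E\Delta_J^{-1/3}\le C$.

\begin{lemma}\label{lem step}
There is an absolute constant $C_1\ge1$, independent of $g$, with the following property. We have $\E\Delta_J^{-1/3}\le C_1$, and for $J\le j\le-2$ there are events $O_j\in\cH_{j+1}$ such that, on $\{\Delta_j>0,\ q_{t_j}\ge\kappa_j\}$,
\begin{gather*}
P(O_j^c|\cH_j)\le C_1\delta_{k(j)},\\
\E\big(\one_{O_j}\Delta_{j+1}^{-1/3}\big|\cH_j\big)\le C_1(g_j\kappa_j\Delta_j)^{-1/3}+C_1g^{2/3}.
\end{gather*}
\end{lemma}

\begin{proof}
Write $q=q_{t_j}$, $q'=q'_{t_j}$, $\ve=\ve_k$ and $A=|qe^{\ri\theta_j}-q'e^{\ri\theta'_j}|$. Then $A$ is $\cH_j$-measurable and $|q-q'|\le A\le2$. The triangle inequality gives
\begin{equation}\label{amp}
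\max(q,q')\,\Delta_j\le2A .
\end{equation}
In particular, $A>0$ on the event under consideration.

Put $u_t=q_t\sin\theta_j$ and $v_t=u_t-u'_t$. Then $v_{t_j}=A\sin(\theta_j+\alpha)$, where $\alpha$ is the argument of $q-q'e^{\ri(\theta'_j-\theta_j)}$ and is $\cH_j$-measurable. By \eqref{rec},
\[
\theta_{j+1}-\theta'_{j+1}=\omega\pm g_jE,
\]
where
\[
\omega=F_j-F'_j\pm g_jA\sin(\theta_j+\alpha),\qquad E=\frac1{\delta_k}\int_{t_j}^{t_{j+1}}(v_t-v_{t_j})\,dt .
\]
With $\tilde\Delta=2|\sin(\omega/2)|$ we thus have $\Delta_{j+1}\ge\tilde\Delta-g_j|E|$.

We first estimate $E$. By \eqref{q}, $du_t=\pm\ve u_t(\sin\theta_j-u_t)\,d\bar V^1_t$, and hence
\[
dv_t=\pm\ve\big(v_t(\sin\theta_j-u_t-u'_t)+u'_t(\sin\theta_j-\sin\theta'_j)\big)\,d\bar V^1_t .
\]
The integrand is at most $\ve(2|v_t|+q'_t\Delta_j)$ in absolute value. By \eqref{q} and $\delta_k\le1$ we have $\E(|q'_t|^2|\cG_{t_j})\le e|q'|^2$. It\^o's isometry, \eqref{amp} and Gronwall's lemma now give $\E(|v_t-v_{t_j}|^2|\cG_{t_j})\le C\ve^2A^2$. Therefore
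\begin{equation}\label{err}
\E(E^2|\cH_j)\le C\ve^2A^2 .
\end{equation}

To estimate $\tilde\Delta$ we use that, for $a>0$ and $c\in\bR$,
\begin{equation}\label{anti}
\int_0^{2\pi}\big|2\sin\tfrac12(c+a\sin\theta)\big|^{-1/3}d\theta\le C(1+a)a^{-1/3}.
\end{equation}
Indeed, $2|\sin(x/2)|\ge\frac2\pi\operatorname{dist}(x,2\pi\mathbb Z)$, and at most $a+2$ points of $2\pi\mathbb Z$ lie within distance $\pi$ of $[c-a,c+a]$. Furthermore, the set $\{\theta\in[0,2\pi]:|\sin\theta-\beta|<r\}$ has measure at most $C\sqrt r$, so $\int_0^{2\pi}|\sin\theta-\beta|^{-1/3}d\theta\le C$ for all real $\beta$. These facts give \eqref{anti}. From \eqref{density} and \eqref{anti} we obtain
\begin{equation}\label{main}
\E(\tilde\Delta^{-1/3}|\cH_j)\le C(1+g_jA)(g_jA)^{-1/3}.
\end{equation}

Let $O_j=\{g_j|E|\le\tilde\Delta/2\}$. This event belongs to $\cH_{j+1}$, and on it $\Delta_{j+1}\ge\tilde\Delta/2$. Since $\kappa_j\Delta_j/2\le A\le2$, the second estimate of the lemma follows from \eqref{main}. Finally, by \eqref{err}, \eqref{main} and Markov's inequality,
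\begin{align*}
P(O^c_j|\cH_j)&\le P(|E|>\sqrt\ve A\,|\cH_j)+P(\tilde\Delta<2g_j\sqrt\ve A\,|\cH_j)\\
&\le C\ve+Cg\ve^{1/6}\le Cg2^{-k}=C\delta_k .\qedhere
\end{align*}
\end{proof}

\subsection*{Conclusion}
Fix $g=128(eC_1)^3$ and put $C_2=C_1g^{2/3}$. Choose $k_0$ so large that, besides the earlier requirements,
\begin{equation}\label{k0}
C_1t_0+\sum_{k\ge k_0}(2p_k+e^{1-a_k})\le\tfrac14 .
\end{equation}
Let $\Omega_J$ be the whole space, and define
\[
\Omega_{j+1}=\Omega_j\cap\{q_{t_j}\ge\kappa_j\}\cap O_j,\qquad x_j=\E\one_{\Omega_j}\Delta_j^{-1/3},
\]
where $q$ is the process attached to step $j$. Then $\Omega_j\in\cH_j$ and $x_J\le C_2$. If $x_j<\infty$, then $\Delta_j>0$ almost surely on $\Omega_j$, and Lemma \ref{lem step} gives
\[
x_{j+1}\le
\begin{cases}
e^{a_k}x_j+C_2&\text{if $j$ is the last step of block $k$},\\
e^{-1}x_j+C_2&\text{otherwise.}
\end{cases}
\]

Suppose that $x_j\le4C_2e^{a_{k+1}}$ at the first step of block $k$, as is true for $j=J$. The last step of this block comes $a_{k+1}+2$ steps later, and there
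\begin{equation}\label{last}
x_j\le4C_2e^{-2}+\frac{C_2}{1-e^{-1}}\le3C_2 .
\end{equation}
At the first step of block $k-1$ we then have $x_j\le3C_2e^{a_k}+C_2\le4C_2e^{a_k}$. By induction all $x_j$ are finite, and \eqref{last} holds whenever $j\ge J$ is the last step of a block. Moreover, $P(\Omega_j)\ge3/4$ by Lemma \ref{lem step}, \eqref{wbounds} and \eqref{k0}. For every such last step $j$, Markov's inequality therefore yields
\[
P\big(\Delta_j\ge(12C_2)^{-3}\big)\ge\tfrac34-\tfrac14=\tfrac12 .
\]

Now fix the last step $j$ of an arbitrary block. By \eqref{variance}, for every $J\le j$ which is the first step of a block,
\[
\E\big|e^{\ri\theta_j}-\E\big(e^{\ri\theta_j}\,\big|\,\bar V_t-\bar V_{t_J},\ t\in[t_J,T]\big)\big|^2
=\tfrac12\E\Delta_j^2\ge\tfrac14(12C_2)^{-6}.
\]
As $J\to-\infty$ the conditioning $\sigma$-algebras increase, and they generate $\cF^{\bar V}_T$ up to null sets. By martingale convergence, $e^{\ri\theta_j}$ is not $\cF^{\bar V}_T$-measurable. But it is $\cF^Y_{t_j}$-measurable, and $t_j$ can be taken arbitrarily small. This proves (iii) and completes the proof of Theorem \ref{thm ex}. \qed

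\end{document}
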